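# Multiple mergers and the excess of singleton alleles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalescents with multiple mergers, or Λ-coalescents, are widely used to model populations with highly skewed reproductive success. Their infinite-alleles sampling distribution has no known closed form, and most of its known qualitative properties are asymptotic. In this paper, we prove inequalities that hold for every measure Λ, mutation rate and sample size. We show that the next individual sampled is at least $b$ times as likely to carry a given allele seen $b$ times as a given allele seen once. This settles a question of Albuquerque, Macêdo and Ospina, and we determine all pairs of allele counts for which such a comparison holds. We also show that a new allele is most likely when all previous alleles are distinct. As a consequence, given the number of alleles, the number of singletons always dominates its Ewens counterpart in the likelihood ratio order.

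## 1. Introduction

The allelic partition $\Pi_n$ of a sample of $n$ genes records which genes carry the same allele. Under Kingman's coalescent its law is the sampling formula of Ewens (1972), and it can be generated by the urn of Hoppe (1984), in which a new individual joins an existing block with probability proportional to the block's size. Given the number of alleles, the law does not depend on the mutation rate. Classical tests of neutrality rest on this fact (Watterson, 1978).

When one individual can be the parent of a sizable fraction of the population, the genealogy is instead a Λ-coalescent (Pitman, 1999; Sagitov, 1999). The law of $\Pi_n$ is then given by a recursion due to Möhle (2006), which Dong, Gnedin and Pitman (2007) studied through the coalescent with freeze. Large-sample asymptotics are known for the Bolthausen–Sznitman coalescent (Basdevant and Goldschmidt, 2008) and for a class of regularly varying Λ (Berestycki, Berestycki and Limic, 2014). They show an excess of singletons, that is, of alleles seen once. However, they do not apply to a fixed sample or to a general Λ.

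Recently, Albuquerque, Macêdo and Ospina (2026, Section 8) asked whether part of Hoppe's rule survives as an inequality. Let $\pi$ be a partition of $\{1,\dots,n-1\}$ with positive probability, $B$ a block of $\pi$, and $\{j\}\ne B$ a singleton block. Their question is whether

$$
\mathbb P(n\text{ joins }B\mid \Pi_{n-1}=\pi)\ \ge\ |B|\;\mathbb P(n\text{ joins }\{j\}\mid \Pi_{n-1}=\pi) \tag{1}
$$

for every Λ and every mutation rate. They showed by example that the analogous inequality fails between blocks of sizes three and two.

In Section 2, we establish (1), with an explicit gap, and show that it has no analogue for any other pair of unequal block sizes. We also give a sharp upper bound on the probability of a new allele. The argument combines Möhle's recursion, suitably normalized, with the consistency of the merger rates under removal of one lineage.

In Section 3, we use that bound to compare $\Pi_n$ with the Ewens partition having the same number of alleles. We obtain an exact finite-sample form of the excess of singletons, an optimality property of the corresponding test, and an inequality for the folded site frequency spectrum. Section 4 gives two examples, and the proofs are collected in Section 5.

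## 2. The predictive probabilities

### 2.1. Background

Let Λ be a nonzero finite measure on $[0,1]$. When the Λ-coalescent has $n$ lineages, each set of $k\ge2$ of them merges at rate

$$
\lambda_{n,k}=\int_{[0,1]}x^{k-2}(1-x)^{n-k}\,\Lambda(dx).
$$

Kingman's coalescent is the case $\Lambda=\delta_0$. The rates satisfy the consistency relation

$$
\lambda_{n,k}=\lambda_{n+1,k}+\lambda_{n+1,k+1}. \tag{2}
$$

Each lineage mutates to a new allele at rate $\rho>0$. We write

$$
\lambda_n=\sum_{k=2}^n\binom nk\lambda_{n,k},\qquad q_n=\lambda_n+n\rho .
$$

Let $p(\mathbf n)$ denote the probability that $\Pi_n$ equals a specified partition with block sizes $\mathbf n=(n_1,n_2,\dots)$, where $n=|\mathbf n|=\sum_i n_i$. This function is symmetric in its arguments, and we set $p(\emptyset)=1$.

Going backward in time, a lineage may be killed at its first mutation, since the allele of its descendants is then determined. Conditioning on the first event gives the recursion of Möhle (2006),

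$$
q_n\,p(\mathbf n)=\sum_i\sum_{k=2}^{n_i}\binom{n_i}{k}\lambda_{n,k}\,p\big(\mathbf n-(k-1)\mathbf e_i\big)+\rho\sum_{i:\,n_i=1}p(\mathbf n\setminus i). \tag{3}
$$

Here $\mathbf e_i$ is the $i$th unit vector, and $\mathbf n\setminus i$ is $\mathbf n$ with entry $i$ deleted.

We normalize by the Ewens block weights, and define

$$
w(\mathbf n)=\frac{p(\mathbf n)}{\prod_i(n_i-1)!},\qquad a_{n,j}=\frac{\lambda_{n,j+1}}{(j+1)!}.
$$

Then (3) becomes

$$
q_n\,w(\mathbf n)=\sum_i n_i\sum_{j=1}^{n_i-1}a_{n,j}\,w(\mathbf n-j\mathbf e_i)+\rho\sum_{i:\,n_i=1}w(\mathbf n\setminus i). \tag{4}
$$

Under Kingman's coalescent, $w$ depends only on $n$ and the number of blocks. So for fixed values of these two quantities, $w$ is proportional to the likelihood ratio of the Λ-coalescent against Kingman's.

For a partition $\pi$ of $\{1,\dots,n-1\}$ with positive probability, let $P_\pi(B)$ be the conditional probability that individual $n$ joins the block $B$. Let $P_\pi(\mathrm{new})$ be the conditional probability that it starts a new block. If $\pi$ has block sizes $\mathbf n$ and $B$ is its $i$th block, then

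$$
\frac{P_\pi(B)}{|B|}=\frac{w(\mathbf n+\mathbf e_i)}{w(\mathbf n)},\qquad
P_\pi(\mathrm{new})=\frac{w(\mathbf n,1)}{w(\mathbf n)}. \tag{5}
$$

### 2.2. Joining an existing block

We first compare joining a block with starting a new one. Below, $\mathbf r$ is an arbitrary, possibly empty, tuple of positive integers.

**Lemma 1.** *For $b\ge1$ and $n=b+1+|\mathbf r|$,*

$$
\rho\,w(b+1,\mathbf r)\ \ge\ a_{n,1}\,w(b,1,\mathbf r).
$$

We prove Lemma 1 in Section 5.1. It leads to the following strengthening of (1), proved in Section 5.2.

**Theorem 1.** *Inequality (1) holds for every Λ, $\rho$, $n$ and $\pi$. Moreover, if $|B|\ge2$, then*

$$
\frac{P_\pi(B)}{|B|}-P_\pi(\{j\})\ \ge\ \frac{\lambda_{n,3}}{2q_n}. \tag{6}
$$

*In particular, (1) is strict when $|B|\ge 2$ and $\Lambda((0,1))>0$.*

The next result, proved in Section 5.3, shows that the singleton is essential.

**Proposition 1.** *Fix $b,c\ge1$. The inequality $P_\pi(B)/b\ge P_\pi(C)/c$ holds for all Λ, $\rho$, $\pi$ and all distinct blocks $B,C$ of sizes $b,c$ if and only if $c=1$ or $b=c$.*

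### 2.3. Starting a new block

Under a general Λ-coalescent, the probability of a new allele depends on the whole observed partition. We identify its maximum.

**Theorem 2.** *For every Λ, $\rho$, and partition $\pi$ of $\{1,\dots,n-1\}$ with positive probability,*

$$
P_\pi(\mathrm{new})\ \le\ \frac{n\rho}{\lambda_n+n\rho}. \tag{7}
$$

*Equality holds if all blocks of $\pi$ are singletons. If $\Lambda((0,1))>0$, it holds for no other $\pi$.*

We prove Theorem 2 in Section 5.4. For Kingman's coalescent, (7) is an equality for every $\pi$, by Hoppe's rule.

The bound does not depend on $\pi$. Revealing the sample one individual at a time therefore shows that the number of alleles in $\Pi_n$ is stochastically at most a sum of independent Bernoulli variables with means $i\rho/q_i$, $1\le i\le n$.

## 3. The allelic partition given the number of alleles

### 3.1. Comparison with the Ewens partition

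Let $K_n$ be the number of blocks of $\Pi_n$ and $S_n$ its number of singleton blocks. We write $\mathbb P^\circ$ for probabilities under Kingman's coalescent, with any positive mutation rate.

**Theorem 3.** *Fix Λ, $\rho$ and $1\le k\le n$.*

*(a) Among tuples with $k$ entries and sum $n$, the function $w$ is maximized at $(n-k+1,1,\dots,1)$.*

*(b) The ratio*

$$
\frac{\mathbb P(K_n=k,\ S_n=s)}{\mathbb P^\circ(K_n=k,\ S_n=s)}
$$

*is nondecreasing in $s$ on the set where the denominator is positive. It is strictly increasing if $\Lambda((0,1))>0$.*

We prove Theorem 3 in Section 5.5. Part (b) implies that, given $K_n=k$, the number of singletons is stochastically at least as large as under the Ewens formula.

### 3.2. Two consequences

Fix a level $\alpha\in(0,1)$. The *singleton test* rejects Kingman's coalescent for large values of $S_n$. Its threshold, and the randomization at the threshold, are chosen so that its size given $K_n$ is $\alpha$. It requires no knowledge of the mutation rate.

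**Corollary 1.** *Consider the tests that depend only on $(K_n,S_n)$ and have size exactly $\alpha$ under Kingman's coalescent for every mutation rate. Among these, the singleton test is most powerful against all $(\Lambda,\rho)$ simultaneously. In particular, its power is never below $\alpha$.*

Next, let $f_n(b)$ be the expected total length of the branches that subtend $b$ of the $n$ leaves. This is the unnormalized site frequency spectrum.

**Corollary 2.** *For every Λ and $1\le b\le n-1$,*

$$
b(n-b)\,[f_n(b)+f_n(n-b)]\ \le\ (n-1)\,[f_n(1)+f_n(n-1)].
$$

For Kingman's coalescent, $f_n(b)=2/b$ (Fu, 1995), and both sides equal $2n$. Thus, relative to Kingman's coalescent, no entry of the folded spectrum is inflated more than the singleton entry. Both corollaries are proved in Section 5.6.

## 4. Examples

We first take the Bolthausen–Sznitman coalescent, for which Λ is Lebesgue measure, with $\rho=1$. Then $q_n=2n-1$, and (3) gives

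$$
p(2,1)=\tfrac{42}{315},\qquad p(3,1)=\tfrac{20}{315},\qquad p(2,2)=\tfrac{4}{315},\qquad p(2,1,1)=\tfrac{18}{315}.
$$

Given $\Pi_3=\{\{1,2\},\{3\}\}$, the fourth individual joins the pair with probability $10/21$ and the singleton with probability $2/21$. It carries a new allele with probability $3/7$, while the bound (7) is $4/7$. Given $K_4=2$, a singleton is present with probability $20/23$, compared with $8/11$ under the Ewens formula.

Our second example shows that Theorem 1 does not extend to coalescents with simultaneous mergers. Suppose that, at rate $1$, all lineages toss fair coins and those with the same outcome merge. Conditioning on the first event gives, as $\rho\to\infty$,

$$
p(2,2)\sim\frac{1/8}{4\rho}=\frac{3}{96\rho},\qquad
p(3,1)\sim\frac{1/8}{4\rho}+\frac14\cdot\frac{1/4}{3\rho}=\frac{5}{96\rho}.
$$

So $p(3,1)<2p(2,2)$ for large $\rho$, and (1) fails.

## 5. Proofs

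In this section, we prove the results of Sections 2 and 3.

Suppose (4) is applied to a tuple $(\mathbf m,\mathbf r)$ with sum $n$. The terms arising from the entries of $\mathbf r$ equal $\mathcal R_n[w(\mathbf m,\cdot)](\mathbf r)$, where

$$
\mathcal R_n[g](\mathbf r)=\sum_i r_i\sum_{j=1}^{r_i-1}a_{n,j}\,g(\mathbf r-j\mathbf e_i)+\rho\sum_{i:\,r_i=1}g(\mathbf r\setminus i).
$$

This is a nonnegative linear combination of values $g(\mathbf r')$ with $|\mathbf r'|<|\mathbf r|$. Its coefficients depend on $\mathbf m$ only through $n$.

### 5.1. Proof of Lemma 1

We use induction on $n\ge2$. For the current value of $n$, put

$$
G(b',\mathbf r')=\rho\,w(b'+1,\mathbf r')-a_{n,1}\,w(b',1,\mathbf r').
$$

By (2), $a_{m,1}\ge a_{n,1}$ for $2\le m\le n$. So the induction hypothesis gives $G(b',\mathbf r')\ge0$ whenever $b'+1+|\mathbf r'|<n$.

If $b=1$, then (4) gives

$$
q_nG(1,\mathbf r)=2\rho a_{n,1}w(1,\mathbf r)-2\rho a_{n,1}w(1,\mathbf r)+\mathcal R_n[G(1,\cdot)](\mathbf r)\ge0 .
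$$

This includes the base case $n=2$, in which the last term is an empty sum.

If $b\ge2$, we discard the nonnegative term $\mathcal R_n[G(b,\cdot)](\mathbf r)$ and obtain

$$
\begin{aligned}
q_nG(b,\mathbf r)\ \ge\ {}&\rho(b+1)\sum_{j=1}^{b}a_{n,j}\,w(b+1-j,\mathbf r)\\
&-b\sum_{j=1}^{b-1}a_{n,j}\,a_{n,1}\,w(b-j,1,\mathbf r)-\rho\,a_{n,1}w(b,\mathbf r).
\end{aligned}
$$

Since $G(b-j,\mathbf r)\ge0$ for $1\le j\le b-1$, the right side is at least

$$
\rho\sum_{j=1}^{b-1}a_{n,j}\,w(b+1-j,\mathbf r)-\rho\,a_{n,1}w(b,\mathbf r).
$$

The term $j=1$ cancels the negative term, so $G(b,\mathbf r)\ge0$. ∎

### 5.2. Proof of Theorem 1

Let

$$
\Delta(b,\mathbf r)=w(b+1,1,\mathbf r)-w(b,2,\mathbf r),\qquad n=b+2+|\mathbf r|.
$$

By (5), inequality (1) follows from $\Delta\ge0$. We have $\Delta(1,\mathbf r)=0$ by symmetry, which covers $n=3$. We proceed by induction on $n$.

For $b\ge2$, subtracting two instances of (4) gives

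$$
\begin{aligned}
q_n\Delta(b,\mathbf r)={}&(b+1)\sum_{j=1}^{b}a_{n,j}\,w(b+1-j,1,\mathbf r)+\rho\,w(b+1,\mathbf r)\\
&-b\sum_{j=1}^{b-1}a_{n,j}\,w(b-j,2,\mathbf r)-2a_{n,1}w(b,1,\mathbf r)+\mathcal R_n[\Delta(b,\cdot)](\mathbf r).
\end{aligned}
$$

By the induction hypothesis, the last term is nonnegative, and $w(b-j,2,\mathbf r)\le w(b+1-j,1,\mathbf r)$. Hence the two sums together contribute at least $a_{n,1}w(b,1,\mathbf r)$, and

$$
q_n\Delta(b,\mathbf r)\ \ge\ \rho\,w(b+1,\mathbf r)-a_{n,1}w(b,1,\mathbf r).
$$

Both tuples on the right have sum $n-1$. So Lemma 1 and (2) give

$$
q_n\Delta(b,\mathbf r)\ \ge\ (a_{n-1,1}-a_{n,1})\,w(b,1,\mathbf r)=\tfrac12\lambda_{n,3}\,w(b,1,\mathbf r).
$$

This completes the induction. Dividing by $q_nw(b,1,\mathbf r)$ yields (6). ∎

### 5.3. Proof of Proposition 1

The inequality holds for $b=c$ by symmetry, and for $c=1$ by Theorem 1. It fails for $b=1<c$, since (1) can be strict.

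In the remaining cases, we take $\pi=\{B,C\}$ and $\Lambda=\delta_x$ with $0<x<1$. By (5), it suffices to choose $x$ and $\rho$ so that $w(b+1,c)<w(b,c+1)$. Below, $u,v\ge2$ and $n=u+v$.

*The case $b>c\ge2$.* Let $\rho\to\infty$. From (3), we find successively that

$$
p(1,1)\to1,\qquad \rho\,p(u)\to\frac{x^{u-2}}{u},\qquad \rho\,p(u,1)\to L_u:=\frac{x^{u-2}(1-x+1/u)}{u+1},
$$

and that

$$
\rho^2p(u,v)\to\frac{\lambda_{n,u}L_v+\lambda_{n,v}L_u}{n}.
$$

As $x\to0$, the last expression is asymptotic to $x^{n-4}/(uv)$. Therefore

$$
\lim_{x\to0}\lim_{\rho\to\infty}\frac{w(b+1,c)}{w(b,c+1)}=\frac{b!\,(c+1)!}{(b+1)!\,c!}=\frac{c+1}{b+1}<1 .
$$

*The case $c>b\ge2$.* Fix $\rho=1$ and let $\varepsilon=1-x\to0$. Each $q_m$ stays bounded away from zero and infinity. Suppose $u\ge v$. Every rate on the right side of (3) for $p(u,v)$ is $O(\varepsilon^v)$. On the other hand,

$$
p(u,v)\ \ge\ \frac{\lambda_{n,u}}{q_n}\cdot\frac{1}{q_{v+1}}\cdot\frac{\lambda_{v,v}}{q_v}.
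$$

So $p(u,v)$ has exact order $\varepsilon^{\min(u,v)}$. Thus $w(b+1,c)$ has order $\varepsilon^{b+1}$, while $w(b,c+1)$ has order $\varepsilon^b$. ∎

### 5.4. Proof of Theorem 2

Let $h_m=q_m/m=\rho+\lambda_m/m$. We first bound the increments of $h$.

A merger among $m+1$ lineages either induces a merger among the first $m$, or joins the last lineage to exactly one other. By (2), this gives $\lambda_{m+1}=\lambda_m+m\lambda_{m+1,2}$. Since $\lambda_{m+1}\ge\binom{m+1}{2}\lambda_{m+1,2}$,

$$
h_{m+1}-h_m=\lambda_{m+1,2}-\frac{\lambda_{m+1}}{m(m+1)}\ \le\ a_{m+1,1}.
$$

As $a_{m,1}$ is nonincreasing in $m$, it follows that

$$
h_N\le h_m+(N-m)\,a_{m,1},\qquad 2\le m\le N. \tag{8}
$$

By (5), the bound (7) follows from

$$
h_{N+1}\,w(\mathbf n,1)\ \le\ \rho\,w(\mathbf n),\qquad N=|\mathbf n|. \tag{9}
$$

We prove (9) by induction on $N$. For $N=0$, both sides equal $\rho$. For $N\ge1$, the recursion (4) reads

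$$
(N+1)\,h_{N+1}\,w(\mathbf n,1)=\rho\,w(\mathbf n)+X,
$$

where

$$
X=\sum_i n_i\sum_{j=1}^{n_i-1}a_{N+1,j}\,w(\mathbf n-j\mathbf e_i,1)+\rho\sum_{i:\,n_i=1}w(\mathbf n\setminus i,1).
$$

So we must show $X\le N\rho\,w(\mathbf n)$, or equivalently

$$
h_NX\ \le\ \rho\,q_N\,w(\mathbf n). \tag{10}
$$

We expand the right side of (10) by (4) and compare the contributions of each block.

If $n_i=1$, the required inequality is $h_Nw(\mathbf n\setminus i,1)\le\rho\,w(\mathbf n\setminus i)$, which is the induction hypothesis.

Now let $n_i\ge2$ and $1\le j\le n_i-1$. The tuple $(\mathbf n-j\mathbf e_i,1)$ has sum $m=N+1-j$, with $2\le m\le N$. We apply (8), and bound the two resulting terms by the induction hypothesis and Lemma 1 respectively:

$$
\begin{aligned}
h_N\,w(\mathbf n-j\mathbf e_i,1)&\le\big[h_m+(j-1)a_{m,1}\big]\,w(\mathbf n-j\mathbf e_i,1)\\
&\le\rho\,w(\mathbf n-j\mathbf e_i)+(j-1)\,\rho\,w\big(\mathbf n-(j-1)\mathbf e_i\big).
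\end{aligned}
$$

Multiplying by $a_{N+1,j}$, summing over $j$, and shifting the index in the second term, we get

$$
h_N\sum_{j=1}^{n_i-1}a_{N+1,j}\,w(\mathbf n-j\mathbf e_i,1)\ \le\ \rho\sum_{j=1}^{n_i-1}\big[a_{N+1,j}+j\,a_{N+1,j+1}\big]\,w(\mathbf n-j\mathbf e_i).
$$

The consistency relation (2) says that

$$
a_{N,j}=a_{N+1,j}+(j+2)\,a_{N+1,j+1}.
$$

So the bracket is at most $a_{N,j}$. This proves (10), and hence (9).

If $\Lambda((0,1))>0$, then all rates and all values of $w$ are positive. The last comparison is then strict as soon as some $n_i\ge2$. If all $n_i=1$, then (4) gives equality in (9) directly. ∎

### 5.5. Proof of Theorem 3

Both parts are trivial for $k=1$ and $k=n$. We use induction on $n$, and assume $2\le k\le n-1$.

#### 5.5.1. Part (a)

Let $W(n,k)=w(n-k+1,1,\dots,1)$, where the tuple has $k$ entries. Put

$$
U=\sum_{j=1}^{n-k}a_{n,j}W(n-j,k),\qquad V=\rho\,W(n-1,k-1).
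$$

By (4),

$$
q_nW(n,k)=(n-k+1)U+(k-1)V.
$$

By (9), this is at most $nV$. Hence $U\le V$.

Now let $\mathbf n$ have sum $n$ and $k$ entries, of which $s$ equal $1$. Since $k<n$, we have $s\le k-1$. The recursion (4) and the induction hypothesis give

$$
q_nw(\mathbf n)\le(n-s)U+sV\le(n-k+1)U+(k-1)V=q_nW(n,k).
$$

This proves (a).

#### 5.5.2. A property of the Ewens partition

For nonnegative sequences $y,z$ indexed by $s\ge0$, we write $y\succeq z$ if $y$ vanishes wherever $z$ does and $y/z$ is nondecreasing on $\{z>0\}$. For fixed $z$, this relation is preserved by nonnegative linear combinations of the sequences $y$.

It is also transitive. Indeed, suppose $y\succeq z\succeq t$. The zeros of $z$ form an initial segment of $\{t>0\}$, on which $y/t=0$. Beyond that segment, $y/t$ is a product of two nonnegative nondecreasing functions.

For a sequence $z$ supported on $\{0,\dots,m\}$, define

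$$
(T_mz)(s)=\Big(1-\frac sm\Big)z(s)+\frac{s+1}{m}\,z(s+1).
$$

If $y=Rz$ with $R$ nondecreasing, then $(T_my)(s)$ lies between $R(s)(T_mz)(s)$ and $R(s+1)(T_mz)(s)$. Therefore

$$
y\succeq z\quad\Longrightarrow\quad T_my\succeq T_mz. \tag{11}
$$

Let $Z_{n,k}(s)=\mathbb P(K_n=k,S_n=s)$. We decompose $Z_{n,k}=F+M$, according to whether the first event is a mutation or a merger.

A mutation produces one singleton and leaves $n-1$ lineages. Suppose instead that a merger leaves $m$ lineages. Their allelic partition is distributed as $\Pi_m$. If it has $s$ singletons, then by exchangeability the merged lineage is one of them with probability $s/m$, and in that case the sample has only $s-1$ singletons. Thus

$$
F(s)=\frac{n\rho}{q_n}Z_{n-1,k-1}(s-1),\qquad
M=\sum_{m=k}^{n-1}\binom{n}{m-1}\frac{\lambda_{n,n-m+1}}{q_n}\,T_mZ_{m,k}. \tag{12}
$$

By exchangeability again, $\frac sn Z_{n,k}(s)$ is the probability that $K_n=k$, $S_n=s$ and $\{n\}$ is a block. Summing (7) over the partitions $\pi$ with $k-1$ blocks and $s-1$ singletons, weighted by their probabilities, gives

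$$
\frac sn\,Z_{n,k}(s)\ \le\ F(s). \tag{13}
$$

We mark the corresponding quantities for Kingman's coalescent with a superscript $\circ$. In that case (13) is an equality, so

$$
F^\circ(s)=\frac sn Z^\circ_{n,k}(s),\qquad M^\circ(s)=\Big(1-\frac sn\Big)Z^\circ_{n,k}(s). \tag{14}
$$

Put $t_m=T_mZ^\circ_{m,k}$. Since Kingman's coalescent has only binary mergers, $M^\circ$ is a positive multiple of $t_{n-1}$.

**Lemma 2.** *For $m>k\ge 2$, we have $t_{m-1}\succeq t_m$.*

*Proof.* Let $D_E(i)$ count the permutations of $E+i$ points that have $i$ cycles and no fixed point. The last point lies either in a cycle of length at least three or in a transposition. This gives the classical recurrence

$$
D_E(i)=(E+i-1)\,\big[D_{E-1}(i)+D_{E-1}(i-1)\big].
$$

The sequence $D_1$ is supported at $i=1$. Log-concavity without internal zeros is preserved by convolution with $(1,1)$, and by multiplication with a positive linear sequence. So for $E\ge1$, the sequence $D_E$ is log-concave with support $\{1,\dots,E\}$.

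Given $K_m=k$, the Ewens partition is the cycle partition of a uniform permutation with $k$ cycles. Hence $Z^\circ_{m,k}(s)$ is proportional to $\binom msD_E(k-s)$, with $E=m-k$. Using (14) with $n=m$ for the first expression, and the definition of $T_m$ for the second, we find

$$
t_{m-1}(s)\propto\binom{m-1}{s}D_E(i),\qquad
t_m(s)\propto\binom{m-1}{s}\big[D_E(i)+D_E(i-1)\big],
$$

where $i=k-s$. By log-concavity, $D_E(i)/[D_E(i)+D_E(i-1)]$ is nonincreasing on $1\le i\le E+1$. It is therefore nondecreasing in $s$. ∎

#### 5.5.3. Part (b)

The induction hypothesis and (12) give $F\succeq F^\circ$. For $k\le m\le n-1$, the induction hypothesis, (11) and Lemma 2 give

$$
T_mZ_{m,k}\ \succeq\ t_m\ \succeq\ t_{n-1}.
$$

Hence $M\succeq M^\circ$.

On the support of $Z^\circ_{n,k}$, put $R=Z_{n,k}/Z^\circ_{n,k}$ and $R_M=M/M^\circ$. For $s\ge1$ in this support, put $R_F=F/F^\circ$. We have shown that $R_F$ and $R_M$ are nondecreasing. By (14),

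$$
R(s)=\frac sn\,R_F(s)+\Big(1-\frac sn\Big)R_M(s),
$$

where the first term is omitted if $s=0$. Inequality (13) says that $R_F(s)\ge R(s)$ for $s\ge1$. Since $s<n$, this implies $R_F(s)\ge R_M(s)$.

So for $s<s'$ in the support,

$$
\begin{aligned}
R(s')&=\frac{s'}n\,R_F(s')+\Big(1-\frac{s'}n\Big)R_M(s')\\
&\ge\frac{s}n\,R_F(s')+\Big(1-\frac{s}n\Big)R_M(s')\ \ge\ R(s).
\end{aligned}
$$

This completes the induction.

Finally, suppose $\Lambda((0,1))>0$. Since $k<n$, each partition $\pi$ used in (13) has a block of size at least two. By Theorem 2, (13) is then strict at $s'$. So $R_F(s')>R_M(s')$, and $R(s')>R(s)$. ∎

### 5.6. Proofs of Corollaries 1 and 2

*Corollary 1.* We use the standard conditioning argument for similar tests (Lehmann and Romano, 2005, Chapter 4). Under the Ewens formula with parameter $\theta=2\rho$,

$$
\mathbb P^\circ(K_n=k)=\frac{c_{n,k}\,\theta^k}{\theta(\theta+1)\cdots(\theta+n-1)},
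$$

with constants $c_{n,k}>0$. These functions of $\theta$ are linearly independent. So a test with size $\alpha$ for every $\theta$ has conditional size $\alpha$ given each value of $K_n$.

Given $K_n=k$, the likelihood ratio of $S_n$ is nondecreasing by Theorem 3(b). By the Neyman–Pearson lemma, the singleton test maximizes the conditional power. Averaging over $k$ proves the first claim. Comparison with the constant test $\alpha$ proves the second.

*Corollary 2.* As in Kamm, Terhorst and Song (2015, Section 2.1), we view the spectrum as a first-order coefficient in the mutation rate. The total branch length has a finite second moment, so two or more mutations below the root have probability $O(\rho^2)$. A single mutation produces a specified two-block partition exactly when it falls on a branch subtending one of the two blocks. Hence

$$
p(b,n-b)=\rho\,\frac{f_n(b)+f_n(n-b)}{\binom nb}+O(\rho^2),
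$$

and so

$$
w(b,n-b)=\frac{\rho}{n!}\,b(n-b)\,[f_n(b)+f_n(n-b)]+O(\rho^2).
$$

We apply Theorem 3(a) with $k=2$, divide by $\rho$, and let $\rho\to0$. ∎

## References

Albuquerque, R. R., Macêdo, A. M. S. and Ospina, R. (2026). Allelic partitions of Λ-coalescents given the number of alleles: sufficiency and Gibbs rigidity. arXiv:2611.30994.

Basdevant, A.-L. and Goldschmidt, C. (2008). Asymptotics of the allele frequency spectrum associated with the Bolthausen–Sznitman coalescent. *Electron. J. Probab.* **13** 486–512.

Berestycki, J., Berestycki, N. and Limic, V. (2014). Asymptotic sampling formulae for Λ-coalescents. *Ann. Inst. Henri Poincaré Probab. Stat.* **50** 715–731.

Dong, R., Gnedin, A. and Pitman, J. (2007). Exchangeable partitions derived from Markovian coalescents. *Ann. Appl. Probab.* **17** 1172–1201.

Ewens, W. J. (1972). The sampling theory of selectively neutral alleles. *Theor. Popul. Biol.* **3** 87–112.

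Fu, Y.-X. (1995). Statistical properties of segregating sites. *Theor. Popul. Biol.* **48** 172–197.

Hoppe, F. M. (1984). Pólya-like urns and the Ewens' sampling formula. *J. Math. Biol.* **20** 91–94.

Kamm, J. A., Terhorst, J. and Song, Y. S. (2015). Efficient computation of the joint sample frequency spectra for multiple populations. arXiv:1503.01133.

Lehmann, E. L. and Romano, J. P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer, New York.

Möhle, M. (2006). On sampling distributions for coalescent processes with simultaneous multiple collisions. *Bernoulli* **12** 35–53.

Pitman, J. (1999). Coalescents with multiple collisions. *Ann. Probab.* **27** 1870–1902.

Sagitov, S. (1999). The general coalescent with asynchronous mergers of ancestral lines. *J. Appl. Probab.* **36** 1116–1125.

Watterson, G. A. (1978). The homozygosity test of neutrality. *Genetics* **88** 405–417.
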